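\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{Perfect matchings in cyclically connected one-ended Borel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\oc}{\operatorname{oc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\maketitle

\begin{abstract}
A Baire measurable perfect matching of a Borel graph is a Borel perfect matching of a comeagre union of its components.
Let $\G$ be a $d$-regular Borel graph whose components are one-ended and non-bipartite. We prove that $\G$ has such a matching whenever it is cyclically $(d+1)$-edge-connected, and that $d$-edge-connectivity is not enough when $d$ is even.
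This completes the solution of the Baire category version of a question of Lyons and Nazarov: all Schreier graphs of free Borel actions of an infinite finitely generated group have Baire measurable perfect matchings if and only if the group is not of the form $\Delta\rtimes\Z$ with $|\Delta|$ odd.
We also construct a one-ended hyperfinite cubic bipartite graphing with no measurable $3$-edge-colouring. This answers a question of Bowen, Kun and Sabok in the negative.
\end{abstract}

\section{Introduction}

A set of edges is a \emph{perfect matching} if it covers each vertex exactly once. We ask when an infinite regular graph has a perfect matching that is definable. A \emph{Borel graph} is a locally finite simple graph on a Polish space whose adjacency relation is Borel. We say that it has a \emph{Baire measurable perfect matching} if some comeagre Borel union of its components has a Borel perfect matching. An infinite connected graph is \emph{one-ended} if deleting finitely many vertices always leaves exactly one infinite component. A Borel graph is one-ended if all its components are.

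The main examples come from groups. Let $\Lambda$ be a finite symmetric generating set of a group $\Gamma$, with $1\notin\Lambda$. The \emph{Schreier graph} of a free Borel action of $\Gamma$ on a Polish space joins each point $x$ to the points $sx$, $s\in\Lambda$. Its components are copies of the Cayley graph. Lyons and Nazarov \cite{LN} asked which Cayley graphs have a perfect matching that is a factor of i.i.d., that is, when the Schreier graph of the Bernoulli shift has a measurable perfect matching (see also \cite[Question 13.5]{KM}). We study the same question with meagre sets in place of null sets. Two general results are known.

\begin{theorem}\label{known}
The following graphs have Baire measurable perfect matchings:
\begin{enumerate}
\item[(i)] Schreier graphs of free Borel actions of finitely generated non-amenable groups (Kastner and Lyons \cite{KL}), and
\item[(ii)] one-ended regular Borel graphs without odd circuits (Bowen, Poulin and Zomback \cite{BPZ}).
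\end{enumerate}
\end{theorem}

Part (i) extends work of Marks and Unger \cite{MU} on bipartite graphs and depends on expansion. Part (ii) depends on rounding fractional matchings in bipartite graphs. Their counterparts for measure are due to Cs\'oka and Lippner \cite{CL} and to Bowen, Kun and Sabok \cite{BKS}, respectively. Further results concern special groups, such as abelian groups \cite{weilacher} and two-ended groups with bipartite Cayley graphs \cite{BKS,murray}. Neither method of Theorem~\ref{known} applies to a non-bipartite Cayley graph of an amenable group.

Our substitute for expansion comes from finite graphs. Plesn\'ik \cite{plesnik} proved that a $d$-regular $(d-1)$-edge-connected graph of even order keeps a perfect matching after any $d-1$ edges are deleted. Luko\v{t}ka and Rollov\'a \cite{LR} showed that more edges can be deleted when the cyclic edge-connectivity is higher, unless there is a local obstruction or the graph is nearly bipartite. They count the edges between a Tutte set and its odd components. A component containing a circuit sends out more edges than a single vertex does, and this surplus pays for the deleted edges. We use the same surplus to pay for infinitely many preselected edges. Each of them is surrounded by connected layers that contain odd circuits, and these layers exclude the nearly bipartite obstruction.

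Let $d\ge3$. We call a $d$-regular graph with infinite components \emph{cyclically $(d+1)$-edge-connected} if at least $d+1$ edges leave every finite vertex set that contains a circuit. An induced tree with two or more vertices sends out at least $2d-2\ge d+1$ edges, so the bound then holds for every finite connected set other than a single vertex. Our main result is the following.

\begin{theorem}\label{main}
Let $\G$ be a one-ended $d$-regular Borel graph with no bipartite component. If $\G$ is cyclically $(d+1)$-edge-connected, then it has a Baire measurable perfect matching.
\end{theorem}

\noindent No expansion, symmetry or bound on the growth is assumed. Together with Theorem~\ref{known} and a direct argument for two-ended groups, this gives a full answer for Schreier graphs.

\begin{theorem}\label{cayley}
Let $\Gamma$ be an infinite group with a finite symmetric generating set $\Lambda$, $1\notin\Lambda$. The Schreier graph of every free Borel action of $\Gamma$ has a Baire measurable perfect matching if and only if $\Gamma$ has no finite normal subgroup $\Delta$ of odd order with $\Gamma/\Delta\cong\Z$.
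\end{theorem}

For finite graphs, $d$-edge-connectivity is enough by Plesn\'ik's theorem. In Theorem~\ref{main} it is not.

\begin{theorem}\label{sharp}
For every even $d\ge4$ there is a one-ended $d$-regular Borel graph with no bipartite component in which at least $d$ edges leave every nonempty finite vertex set, but which has no Baire measurable perfect matching.
\end{theorem}

The obstruction is a signed forest that cannot be switched to an all-positive one in a definable way. The same forest settles a question on edge-colourings. A \emph{graphing} is a Borel graph with a probability measure preserved by all Borel partial bijections along edges. It is \emph{hyperfinite} if its components can be made finite by deleting a vertex set of arbitrarily small measure. Bowen, Kun and Sabok \cite{BKS} proved that every $d$-regular one-ended bipartite hyperfinite graphing has a measurable perfect matching. They asked whether it must also have a measurable edge-colouring with $d$ colours \cite[Section 1.1]{BKS}. The answer is no.

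\begin{theorem}\label{colour}
There is a cubic one-ended hyperfinite graphing with a Borel bipartition that has no Borel proper $3$-edge-colouring on any conull, or any comeagre, Borel union of components.
\end{theorem}

We do not know whether Theorem~\ref{sharp} has an analogue for odd $d$, or whether Theorem~\ref{colour} has one for $d\ge4$.

Section~\ref{s2} contains the proof of Theorem~\ref{main}. Theorem~\ref{cayley} is derived in Section~\ref{s3}, and the graphs of Theorems~\ref{sharp} and~\ref{colour} are constructed in Section~\ref{s4}.

\section{Perfect matchings with preselected edges}\label{s2}

For a vertex set $A$, let $N(A)$ be the set of vertices outside $A$ that have a neighbour in $A$. Let $V(M)$ be the set of vertices covered by a matching $M$, and let $\oc(G)$ be the number of finite components of $G$ of odd order. By Tutte's theorem \cite{tutte}, a locally finite graph $G$ has a perfect matching if and only if $\oc(G-S)\le|S|$ for every finite $S\subseteq V(G)$. A finite vertex set is \emph{twisted} if it induces a connected non-bipartite graph. Throughout, we put
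$$
c=\frac{1}{d(d+1)}\qquad\text{and}\qquad K=2d(d+1),
$$
so that $cK=2$. We begin with a quantitative form of the count from \cite{LR}.

\begin{lemma}\label{count}
Let $G$ be an infinite connected $d$-regular cyclically $(d+1)$-edge-connected graph. If a finite set $S$ meets each of $m$ pairwise disjoint twisted sets, then $\oc(G-S)\le|S|-cm$.
\end{lemma}

\begin{proof}
Let $I$ be the set of isolated vertices of $G-S$. Call an edge \emph{bad} if it has an end in $S$ and no end in $I$, and let $b$ be the number of bad edges. Summing the degrees in $S$ gives $d|S|\ge d|I|+b$. Every finite component of $G-S$ with more than one vertex is joined to $S$ by at least $d+1$ edges, all of them bad. Hence
$$
\oc(G-S)\le |I|+\frac{b}{d+1}\le|S|-\frac bd+\frac b{d+1}=|S|-cb.
$$
Suppose that a twisted set $Q$ meets $S$ and induces no bad edge. Then every edge of $G[Q]$ with an end in $S\cup I$ joins $S$ to $I$. As $G[Q]$ is connected, $Q\subseteq S\cup I$ and $G[Q]$ is bipartite, which is impossible. Thus $b\ge m$.
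\end{proof}

The matching will be built in stages that preserve a strengthened Tutte condition. This plan follows \cite{MU,KL}, and the connected layers below are close to the connected toasts of \cite{BKS,BPZ}.

Let $G$ be a connected $d$-regular graph, let $M$ be a matching of $G$, and let $W\subseteq V(G)$. The pair $(M,W)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] $V(M)\subseteq W$, and all components of $G[W]$ are finite.
\item[(b)] $G-W$ is connected and one-ended, and no finite set meets all its odd circuits.
\item[(c)] If $m\ge0$ and a finite set $S\subseteq V(G)-V(M)$ meets each of $m$ pairwise disjoint twisted subsets of $V(G)-W$, then
$$\oc(G-V(M)-S)\le|S|-cm.$$
\end{enumerate}
By (c) with $m=0$, the graph $G-V(M)$ has a perfect matching.

A \emph{site} for $(M,W)$ is a sequence $\sigma=(e,A_1,Q_1,\dots,A_{K+1},Q_{K+1})$ such that
\begin{itemize}
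\item the edge $e$ lies in a perfect matching of $G-V(M)$ and has both ends in $A_1$,
\item for each $j$, the set $A_j$ is finite, the set $Q_j$ is twisted and disjoint from $W\cup A_j$, and $N(A_j)\subseteq Q_j$, and
\item $A_j\cup Q_j\subseteq A_{j+1}$ for $j\le K$.
\end{itemize}
We write $e_\sigma=e$ and $U_\sigma=A_{K+1}$. The sets $Q_1,\dots,Q_K$ are the \emph{layers} of $\sigma$. They are pairwise disjoint subsets of $U_\sigma$. The set $Q_{K+1}$ is the \emph{collar}, and $U_\sigma\cup Q_{K+1}$ is the \emph{territory} of $\sigma$.

\begin{lemma}\label{site}
If $(M,W)$ is admissible, then every vertex outside $V(M)$ is an end of $e_\sigma$ for some site $\sigma$.
\end{lemma}

\begin{proof}
Let $e$ be the edge covering the given vertex in a perfect matching of $G-V(M)$. It suffices to show that every finite set $F$ is contained in a finite set $A$ for which there is a twisted set $Q$, disjoint from $W\cup A$, with $N(A)\subseteq Q$. We then apply this $K+1$ times, starting with the ends of $e$.

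Let $R$ be the vertex set of the infinite component of $G-W-F$. By (b), only finitely many vertices lie outside $R\cup W$. Hence, by (a) and local finiteness, all components of $G-R$ are finite. Let $A$ be the union of those that meet $F$. Then $F\subseteq A$, and $N(A)$ is a finite subset of $R$. The graph $G[R]$ is connected and, by (b), contains an odd circuit. We take for $Q$ a finite connected subset of $R$ containing this circuit and $N(A)$.
\end{proof}

The next lemma is the main step. It allows us to preselect the edges of infinitely many sites at once.

\begin{lemma}\label{step}
Let $(M,W)$ be admissible, and let $\Sigma$ be a family of sites with pairwise disjoint territories. Put
$$
M'=M\cup\{e_\sigma:\sigma\in\Sigma\}\qquad\text{and}\qquad W'=W\cup\bigcup_{\sigma\in\Sigma}U_\sigma .
$$
Then $(M',W')$ is admissible.
\end{lemma}

\begin{proof}
Clearly $M'$ is a matching with $V(M')\subseteq W'$. All collars are disjoint from $W'$, and $N(U_\sigma)$ lies in the collar of $\sigma$. Thus each $U_\sigma$ is a union of components of $G[W']$, and (a) follows.

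We turn to (b). If $\Sigma$ is finite, then $W'-W$ is finite. Otherwise $G-W'$ contains infinitely many disjoint collars. In both cases $G-W'$ is infinite and no finite set meets all its odd circuits.

Let $F$ be finite, let $F^*$ be the union of $F$ and all territories that meet $F$, and let $R$ be the vertex set of the infinite component of $G-W-F^*$. Join any two vertices of $R-W'$ by a path in $G[R]$. Whenever this path passes through a set $U_\sigma$, it enters and leaves through the collar of $\sigma$. This collar is connected and avoids $W'\cup F$, so we can reroute the path through it. Hence $R-W'$ lies in one component of $G-W'-F$. As $R-W'$ contains all but finitely many vertices of $G-W'$, there is only one infinite component. For $F=\emptyset$ the argument shows that $G-W'$ is connected. This proves (b).

It remains to prove (c). Put $H=G-V(M)$. For $\Sigma_0\subseteq\Sigma$, let $V(\Sigma_0)$ be the set of ends of the edges $e_\sigma$, $\sigma\in\Sigma_0$. Fix pairwise disjoint twisted sets $P_1,\dots,P_m$ that avoid $W'$. Any finitely many odd components of $H-V(\Sigma)-S$ have only finitely many neighbours, so they are also components of $H-V(\Sigma_0)-S$ for some finite $\Sigma_0$. It is therefore enough to prove that
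\begin{equation}\label{goal}
\oc(H-V(\Sigma_0)-S)\le|S|-cm
\end{equation}
for every finite $\Sigma_0\subseteq\Sigma$ and every finite $S\subseteq V(H)-V(\Sigma_0)$ that meets all of $P_1,\dots,P_m$. We use induction on $|\Sigma_0|$ and consider two cases. The first includes $\Sigma_0=\emptyset$.
\medskip

\noindent
\underline{Case 1:} The set $S$ meets every layer of every site in $\Sigma_0$.
\smallskip

\noindent
These layers and the sets $P_i$ are $K|\Sigma_0|+m$ pairwise disjoint twisted sets that avoid $W$. Applying (c) for $(M,W)$ to the set $S\cup V(\Sigma_0)$, we get
$$
\oc(H-V(\Sigma_0)-S)\le|S|+2|\Sigma_0|-c\,(K|\Sigma_0|+m)=|S|-cm.
$$

\noindent
\underline{Case 2:} The set $S$ misses a layer $Q=Q_j$ of some site $\sigma\in\Sigma_0$.
\smallskip

\noindent
Let $A=A_j$ be the corresponding set of $\sigma$. Put $S_0=S\cap A$, $S_1=S-A$ and $\Sigma_1=\Sigma_0-\{\sigma\}$. The set $Q$ lies in a single component $D$ of $H-V(\Sigma_0)-S$. Since $N(A)\subseteq Q$, every other component is either \emph{inner}, meaning contained in $A$, or \emph{outer}, meaning disjoint from $A\cup Q$. Let $a$ be the number of odd inner components.

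An inner component has no neighbour in $Q$, so all its neighbours lie in $A$. It is therefore a component of $H-V(\{\sigma\})-S_0$. As $e_\sigma$ lies in a perfect matching of $H$, we obtain
$$
a\le|S_0|.
$$

An outer component has no neighbour in $A$, so it is also a component of $H-V(\Sigma_1)-S_1$. The remaining vertices of this graph form the set $Z=V(D)\cup(A\cap V(H))$, which is thus a union of its components. The set $Z$ is the disjoint union of $V(D)$, $S_0$, the two ends of $e_\sigma$ and the inner components. Hence, if $D$ is finite and odd and $a=|S_0|$, then $Z$ is finite and odd, and so it contains an odd component. If instead $a<|S_0|$, or $D$ is not a finite odd component, then $D$ and the inner components include at most $|S_0|$ odd components. In either situation
$$
\oc(H-V(\Sigma_0)-S)\le\oc(H-V(\Sigma_1)-S_1)+|S_0|.
$$
Each $P_i$ avoids $A\subseteq W'$ and hence meets $S_1$. By the induction hypothesis, the right-hand side is at most $|S_1|-cm+|S_0|$. This proves (\ref{goal}).
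\end{proof}

We use some standard facts on Borel graphs \cite{kechris,KMi}. Quantification over the finite subsets of a component preserves Borel sets, by the Lusin--Novikov theorem. A choice from finitely many options can be made in a Borel way, using a Borel linear order. Finally, the finite subsets of components have a Borel colouring with countably many colours in which distinct intersecting sets receive distinct colours (see the proof of \cite[Lemma 7.3]{KMi}). The generic choice of colours below is the device used by Conley and Miller \cite{CM}.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{count} and Tutte's theorem, every component of $\G$ has a perfect matching. Let $X_1$ be the union of the components in which some finite set meets all odd circuits, and let $X_2$ be the union of the other components. Both sets are Borel.

In a component of $X_1$, consider the sets of minimum size that meet all odd circuits. They are nonempty, because the component is not bipartite. There are finitely many of them, since each can be found by boundedly many steps of picking a vertex from the first odd circuit not yet met, in some fixed enumeration. We can therefore select one vertex from each such component in a Borel way. Starting from this vertex, we enumerate the edges of the component and take its lexicographically first perfect matching. This gives a Borel perfect matching on $X_1$.

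For each finite sequence $w$ of natural numbers we define a Borel pair $(M_w,W_w)$ that is admissible in every component of $X_2$. For the empty sequence we take $(\emptyset,\emptyset)$, which is admissible by Lemma~\ref{count}. Suppose that $(M_w,W_w)$ is defined. Its sites form a Borel set, because membership of an edge in a perfect matching is expressed by Tutte's condition. Only finitely many sites have a given territory. Hence the sites have a Borel colouring by $\N$ in which sites of equal colour have disjoint territories. We obtain $(M_{wi},W_{wi})$ by applying Lemma~\ref{step} to the sites of colour $i$.

For $p\in\N^\N$, let $M_p$ be the union of the matchings $M_w$ over all initial segments $w$ of $p$. It is a Borel matching. By Lemma~\ref{site}, for each $x\in X_2$ the set of those $p$ for which $M_p$ covers $x$ is open and dense. Components are countable, so for comeagre many $p$ the matching $M_p$ covers the whole component of $x$. Thus all sections over points $x$ of the Borel set
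$$
\{(x,p): x\in X_1\text{, or }M_p\text{ covers the component of }x\}
$$
are comeagre. By the Kuratowski--Ulam theorem, its section over some $p$ is comeagre. This section is a Borel union of components, and $M_p$ together with the matching on $X_1$ is a perfect matching on it.
\end{proof}

\section{Perfect matchings in Schreier graphs}\label{s3}

Let $G$ be the Cayley graph of $\Gamma$, with edges $\{g,sg\}$ for $s\in\Lambda$, and let $d=|\Lambda|$. Right multiplications are automorphisms of $G$. The connectivity that we need is supplied by the following result.

\begin{lemma}\label{cliques}\cite[Section 2]{CL}
Let $G$ be an infinite connected $d$-regular vertex-transitive graph with $d\ge3$. Either at least $d+1$ edges leave every finite set of two or more vertices, or every vertex lies in exactly one clique on $d$ vertices and the edges outside these cliques form a perfect matching.
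\end{lemma}

In the second case the matching is Borel in every Schreier graph. Theorem~\ref{main} does not cover groups with two ends, but for them the same count gives a Borel matching.

\begin{lemma}\label{twoends}
Let $h\colon\Gamma\to\Z$ be a surjective homomorphism whose kernel $\Delta$ is finite and of even order. Then the Schreier graph of every free Borel action of $\Gamma$ has a Borel perfect matching.
\end{lemma}

\begin{proof}
We call $h(g)$ the \emph{height} of $g$. Choose $s\in\Lambda$ with $t=h(s)>0$. The edges $\{g,sg\}$ split $V(G)$ into $t|\Delta|$ two-way infinite paths, which we call \emph{lines}. Their number is even, and so $d\ge3$. By Lemma~\ref{cliques}, we may assume that $G$ is cyclically $(d+1)$-edge-connected.

A \emph{half at height $a$} is a set $Y$ with $\{h\ge a+t\}\subseteq Y\subseteq\{h\ge a\}$. Both $Y$ and its complement meet every line in a ray, so $G[Y]$ and $G-Y$ have perfect matchings. If $G$ is not bipartite, we call only the halves $\{h\ge a\}$ \emph{good}. If $G$ is bipartite, we call $Y$ \emph{good} if exactly half of its rays start in each colour class. Good halves exist at every height, because each ray may start at either of two consecutive vertices.
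\medskip

\noindent
\textbf{Claim.} There is $n_0$ such that, if $Y$ and $Y'$ are good halves at heights $a$ and $a'\ge a+n_0$, then $B=Y-Y'$ induces a graph with a perfect matching.
\medskip

The number of edges leaving $B$ is at most a constant $b$ that depends only on $G$ and $s$. Let $\ell=\max\{h(g):g\in\Lambda\}$. Fix a finite connected set containing $\{0\le h<\ell\}$, and also an odd circuit if $G$ has one. Call its right translates \emph{slabs}. For large $n_0$ there are more than $b/c$ pairwise disjoint slabs in $\{a+t\le h<a'\}$, and we fix them.

Let $Q$ be one of these slabs, containing $\{i\le h<i+\ell\}$. The set $B-Q$ splits into a part $L$ of heights below $i$ and a part $L'$ of heights at least $i+\ell$. The neighbours of $L$ in $Y$ lie in $L\cup Q$, and the neighbours of $L'$ outside $Y'$ lie in $L'\cup Q$. Suppose that $G[B]$ has no perfect matching.
\medskip

\noindent
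\underline{Case 1:} The graph $G$ is not bipartite.
\smallskip

\noindent
The number $|B|=(a'-a)|\Delta|$ is even, so some $S\subseteq B$ satisfies $\oc(G[B]-S)\ge|S|+2$. If $S$ met all our slabs, then Lemma~\ref{count} applied to $S\cup N(B)$ would give $\oc(G[B]-S)<|S|$. Thus $S$ misses a slab $Q$. Every component of $G[B]-S$ other than the one containing $Q$ lies in $L$ or in $L'$. Those in $L$ are components of $G[Y]-(S\cap L)$, so at most $|S\cap L|$ of them are odd. Similarly, at most $|S\cap L'|$ odd components lie in $L'$. Hence $\oc(G[B]-S)\le|S|+1$, a contradiction.
\medskip

\noindent
\underline{Case 2:} The graph $G$ is bipartite.
\smallskip

\noindent
Call the colour classes black and white. On each line, the excess of black over white vertices in $B$ is $\varepsilon-\varepsilon'$, where $\varepsilon$ is $1$ if the ray of $Y$ starts at a black vertex and $0$ otherwise, and $\varepsilon'$ is defined likewise for $Y'$. As both halves are good, $B$ has equally many vertices of each colour.

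By Hall's theorem there is a set $Z\subseteq B$ with more black than white vertices that contains all neighbours in $B$ of its black vertices. At most $b$ edges at the black vertices of $Z$ leave $Z$. Since $G$ is regular, fewer than $b$ edges at its white vertices leave $Z$. Hence some slab $Q$ contains no edge between $Z$ and $B-Z$.

The set $B-Z$ has the defining property of $Z$ with the colours exchanged. We may therefore assume that $Q\cap Z=\emptyset$. Then $Z\cap L$ violates Hall's condition in $G[Y]$, or $Z\cap L'$ violates it in $G-Y'$. This contradiction proves the claim.
\medskip

Now consider a free Borel action of $\Gamma$. The group $\Gamma/\Delta\cong\Z$ acts freely on the set of $\Delta$-orbits. By \cite{KST}, there is a Borel set of $\Delta$-orbits in which consecutive heights differ by at least $n_0$ and at most $2n_0$, in every component. At each selected height we choose a good half. Consecutive halves cut the components into finite sets $B$ as in the claim, and we choose a perfect matching in each of them. Every choice is among finitely many options, so the resulting matching is Borel.
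\end{proof}

\begin{proof}[Proof of Theorem~\ref{cayley}]
Suppose first that $\Gamma$ has no subgroup $\Delta$ as in the statement. By Theorem~\ref{known}(i) we may assume that $\Gamma$ is amenable, and so it has one or two ends.

Let $\Gamma$ be one-ended. If $G$ is bipartite, we apply Theorem~\ref{known}(ii). Otherwise we apply Lemma~\ref{cliques} and Theorem~\ref{main}.

Let $\Gamma$ be two-ended. Then it has a finite normal subgroup $\Delta$ such that $\Gamma/\Delta$ is infinite cyclic or infinite dihedral \cite[Theorem 5.12]{SW}. In the cyclic case $|\Delta|$ is even, and Lemma~\ref{twoends} applies. In the dihedral case some $s\in\Lambda$ maps to a reflection, so $s$ has finite even order. The edges $\{x,sx\}$ then form a perfect matching or a spanning union of disjoint even circuits, which contains a Borel perfect matching.

For the converse we use the category form of the parity obstruction from \cite{BKS}. Let $h\colon\Gamma\to\Z$ be a surjective homomorphism with kernel $\Delta$ of odd order, and let $h(\gamma)=1$. Consider the shift action on the free part of $\{0,1\}^\Gamma$, which is a dense $G_\delta$ set. Suppose that $M$ is a Borel perfect matching on a comeagre Borel union of components. Let $\pi(x)$ be the parity of the number of edges of $M$ leaving $\{gx:h(g)\ge0\}$.

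The sets belonging to $x$ and $\gamma x$ differ by $|\Delta|$ vertices, so $\pi(\gamma x)\ne\pi(x)$. Thus $\pi$ is invariant under $\gamma^2$, which acts topologically transitively. By the topological zero-one law \cite[Theorem 8.46]{kechris}, $\pi$ is constant on a comeagre set. This is impossible, because the homeomorphism $\gamma$ changes its value.
\end{proof}

\section{On graphs with nested small edge-cuts}\label{s4}

Both examples are built over one forest. Its vertices, called \emph{nodes}, are the pairs $t=(n,x)$ with $n\in\N$ and $x=x_0x_1\ldots\in\{0,1\}^\N$. The number $n\ge0$ is the \emph{level} of $t$, and the \emph{parent} of $t$ is $t^+=(n+1,x_1x_2\ldots)$. Nodes of level $0$ are leaves, and every other node has two children. We give the edge $tt^+$ the sign $\sgn(t)=x_0\in\Z_2$.

Level $n$ carries the product topology and $2^{-n}$ times the uniform product measure. The two maps sending a node to its children preserve this measure. The vertices of our graphs are finitely many copies of sets of levels, with the induced topology and the normalised measure.

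A signed tree can always be switched to an all-positive one \cite{zaslavsky}. A classical argument shows that our forest admits no definable switching of this kind.

\begin{lemma}\label{switch}
Let $X$ be a conull or comeagre Borel union of components of the forest. There is no Borel function $f\colon X\to\Z_2$ such that $f(t)=f(t^+)+\sgn(t)$ for all nodes $t\in X$ of positive level.
\end{lemma}

\begin{proof}
Such a function would satisfy
$$
f(1,x)=x_0+\dots+x_{n-1}+f(n+1,x_nx_{n+1}\ldots)
$$
for all $n$. Hence changing any one digit of $x$ changes $f(1,x)$. By the Lebesgue density theorem, or by the Baire property, the function $x\mapsto f(1,x)$ is constant on more than half, or on a comeagre part, of some cylinder. Changing a digit that the cylinder does not fix preserves the cylinder, the measure and the category. This is a contradiction.
\end{proof}

To \emph{splice} two $d$-regular multigraphs, we delete one vertex from each and join the loose edges of the first to those of the second. Splicing preserves $d$-edge-connectivity. Indeed, a cut that splits both parts has at least $d/2$ edges inside each of them, and any other cut is a cut of one of the two multigraphs.

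\begin{proof}[Proof of Theorem~\ref{sharp}]
We first construct a multigraph. For each node $t$ take a vertex $u_t$ and a \emph{pair} of vertices $(t,0)$, $(t,1)$. If $t$ is a leaf, join $u_t$ to each vertex of the pair by $d/2$ edges. Otherwise let $t_1$ and $t_2$ be the children of $t$, of signs $0$ and $1$, and put
$$
p_1=(t_1,1),\quad q_1=(t_1,0),\quad p_2=(t_2,0),\quad q_2=(t_2,1),\quad p_3=(t,0),\quad q_3=(t,1).
$$
The \emph{gadget} of $t$ consists of the following edges:
\begin{itemize}
\item $p_1p_2$ and $p_3u_t$, each of multiplicity $d/2$,
\item $q_1q_3$ and $q_2u_t$, each of multiplicity $1$, and
\item $q_2q_3$ and $q_1u_t$, each of multiplicity $d/2-1$.
\end{itemize}
The resulting multigraph is $d$-regular. Identifying each $p_j$ with $q_j$ turns the gadget into a multigraph on $K_4$, whose three perfect matchings are the three items above.

Let $D_t$ consist of $u_t$ and all vertices that belong to proper descendants of $t$. By induction $|D_t|$ is odd, and $N(D_t)$ is the pair of $t$. Every finite subset of a component lies in some $D_t$.

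Contracting everything outside $D_t$ to one vertex gives a finite multigraph. It is obtained by splicing copies of the above $K_4$, of the $4$-circuit with multiplicities $d/2$, and of two vertices joined by $d$ edges. All of these are $d$-edge-connected. Hence at least $d$ edges leave every nonempty finite set.

In each gadget $p_1p_2$ is an edge, and $u_t,p_3,q_1,q_2,q_3$ induce a connected graph. It follows by induction that $D_t\cup N(D_t)$ is connected, and stays connected when $D_{t'}$ is deleted for a proper descendant $t'$ of $t$. Thus the components are one-ended. They are not bipartite, because each node of level $1$ gives the $7$-circuit $p_1u_{t_1}q_1u_tq_2u_{t_2}p_2$.

Consider a perfect matching of a component. Since $|D_t|$ is odd, exactly one vertex $(t,f(t))$ of the pair of $t$ is matched into $D_t$. The other is matched by an edge of the gadget of $t^+$. The matching edges in a gadget therefore form a perfect matching of its $K_4$. They cover either $p_1,p_2,p_3$ or $q_1,q_2,q_3$. In the first case $f(t)=f(t_1)=0$ and $f(t_2)=1$. In the second case $f(t)=f(t_1)=1$ and $f(t_2)=0$. Hence $f(t')=f(t)+\sgn(t')$ for both children $t'$ of $t$. By Lemma~\ref{switch}, there is no Baire measurable perfect matching.

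To obtain a simple graph, we splice in a copy of $K_{d,d}$ at every vertex, as Meredith did \cite{meredith}. This preserves the edge-connectivity, the number of ends and the existence of odd circuits. A perfect matching of the new graph contains exactly one edge leaving each inserted copy of $K_{d,d-1}$, so it induces a perfect matching of the multigraph.
\end{proof}

The last example is an infinite iterated splice of copies of $K_{3,3}$. Its finite analogues appear in the study of $2$-factor Hamiltonian graphs \cite{FJLS}.

\begin{proof}[Proof of Theorem~\ref{colour}]
Take one vertex for each leaf, and three vertices $(t,i)$, $i\in\Z_3$, for each node $t$ of positive level. Join each leaf to the three vertices of its parent. For $t$ of positive level, join $(t,i)$ to $(t^+,(-1)^{\sgn(t)}i)$. The result is a cubic graphing, and the parity of the level is a Borel bipartition.

For $t$ of positive level, let $U_t$ be the set of vertices that belong to $t$ or to its descendants. It is finite, and its order is odd by induction. The sets $U_t$ with $t$ of level $n$ are pairwise non-adjacent and cover all but a set of measure $O(2^{-n})$. Thus the graphing is hyperfinite.

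Every finite subset of a component lies in some $U_t$. Outside $U_t$, the vertices of positive level in this component form three trees, and each leaf outside $U_t$ is adjacent to all three. So the rest of the component is connected, and the graphing is one-ended.

Consider a proper colouring of the edges of a component with the colours $\Z_3$. Each colour class is a perfect matching, so it contains an edge leaving the odd set $U_t$. Exactly three edges leave $U_t$, one at each vertex $(t,i)$, and hence they have distinct colours. Every permutation of $\Z_3$ is affine. Therefore the edge leaving $U_t$ at $(t,i)$ has colour
$$
(-1)^{f(t)}\,i+\beta(t)
$$
for some $f(t)\in\Z_2$ and $\beta(t)\in\Z_3$ that do not depend on $i$.

At the vertex $(t^+,j)$, the edge coming from $U_t$ has colour $(-1)^{f(t)+\sgn(t)}j+\beta(t)$, and the edge leaving $U_{t^+}$ has colour $(-1)^{f(t^+)}j+\beta(t^+)$. These two colours differ for every $j\in\Z_3$. Two affine functions on $\Z_3$ with different slopes agree at some point, so the slopes are equal. That is, $f(t)=f(t^+)+\sgn(t)$.

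Put $f=0$ on the leaves. If the colouring is Borel on a conull or comeagre Borel union of components, then so is $f$, which contradicts Lemma~\ref{switch}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} M. Bowen, G. Kun, M. Sabok, Perfect matchings in hyperfinite graphings, arXiv:2106.01988.

\bibitem{BPZ} M. Bowen, A. Poulin, J. Zomback, One-ended spanning trees and definable combinatorics, arXiv:2210.14300.

\bibitem{CM} C. T. Conley, B. D. Miller, A bound on measurable chromatic numbers of locally finite Borel graphs, Math. Res. Lett. 23 (2016).

\bibitem{CL} E. Cs\'oka, G. Lippner, Invariant random perfect matchings in Cayley graphs, Groups Geom. Dyn. 11 (2017), 211--243.

\bibitem{FJLS} M. Funk, B. Jackson, D. Labbate, J. Sheehan, 2-factor Hamiltonian graphs, J. Combin. Theory Ser. B 87 (2003).

\bibitem{KL} A. Kastner, C. Lyons, Baire measurable matchings in non-amenable graphs, arXiv:2310.20047.

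\bibitem{kechris} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{KM} A. S. Kechris, A. S. Marks, Descriptive graph combinatorics, survey manuscript.

\bibitem{KMi} A. S. Kechris, B. D. Miller, Topics in Orbit Equivalence, Lecture Notes in Math. 1852, Springer, 2004.

\bibitem{KST} A. S. Kechris, S. Solecki, S. Todorcevic, Borel chromatic numbers, Adv. Math. 141 (1999), 1--44.

\bibitem{LR} R. Luko\v{t}ka, E. Rollov\'a, Perfect matchings in highly cyclically connected regular graphs, arXiv:1709.08891.

\bibitem{LN} R. Lyons, F. Nazarov, Perfect matchings as IID factors on non-amenable groups, European J. Combin. 32 (2011), 1115--1125.

\bibitem{MU} A. Marks, S. Unger, Baire measurable paradoxical decompositions via matchings, Adv. Math. 289 (2016), 397--410.

\bibitem{meredith} G. H. J. Meredith, Regular $n$-valent $n$-connected nonHamiltonian non-$n$-edge-colorable graphs, J. Combin. Theory Ser. B 14 (1973), 55--60.

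\bibitem{murray} S. Murray, Borel edge coloring of two-ended Schreier graphs, arXiv:2612.10338.

\bibitem{plesnik} J. Plesn\'ik, Connectivity of regular graphs and the existence of 1-factors, Mat. \v{C}asopis 22 (1972), 310--318.

\bibitem{SW} P. Scott, T. Wall, Topological methods in group theory, in: Homological Group Theory, London Math. Soc. Lecture Note Ser. 36, 1979, 137--203.

\bibitem{tutte} W. T. Tutte, The factorization of locally finite graphs, Canad. J. Math. 2 (1950), 44--49.

\bibitem{weilacher} F. Weilacher, Borel edge colorings for finite dimensional groups, Israel J. Math. (2024).

\bibitem{zaslavsky} T. Zaslavsky, Signed graphs, Discrete Appl. Math. 4 (1982), 47--74.

\end{thebibliography}

\end{document}
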